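\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\begin{document}
\title[Discreteness of minimal models]{Discreteness of minimal models of
Kodaira dimension zero by counting Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
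\maketitle
\tableofcontents

\section{Introduction}
Consider a family of polarized manifolds over a complex quasi-projective
manifold $U$. It consists of a smooth projective morphism $f:V\to U$ with
connected fibres $V_u$ and of an $f$-ample invertible sheaf $\sL$. We write
$k$ for an algebraic closure of $\C(U)$, and $V_k$ for the geometric
generic fibre.

\begin{definition}\label{variation}
The variation $\Var(f)$ is the least transcendence degree over $\C$ of a
finitely generated extension $K\subset k$ of $\C$ such that $V_k$ is
birational to $F'\times_K k$ for some $K$-variety $F'$.
\end{definition}

Polarized manifolds with semiample canonical sheaf and with Hilbert
polynomial $h$ have a quasi-projective coarse moduli scheme $M_h$,
constructed in \cite{Vie}. A family of such manifolds defines a morphism
$\varphi:U\to M_h$, and for closed points $u,t\in U$
\begin{equation}\label{points}
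\varphi(u)=\varphi(t)\quad\Longleftrightarrow\quad
(V_u,\sL_u)\simeq (V_t,\sL_t).
\end{equation}
Nothing else about $M_h$ will be needed. The purpose of this note is a
short proof of the following result of Viehweg and Zuo.

\begin{theorem}[\cite{VZ}, 1.2]\label{main}
Let $(f:V\to U,\sL)$ be a family of polarized manifolds such that either
\begin{enumerate}
\item[a.] $\sL=\omega_{V/U}^\rho$ for some $\rho>0$, or
\item[b.] the fibres $F$ satisfy $\omega_F^\delta\simeq\sO_F$ for some
$\delta>0$.
\end{enumerate}
Then $\Var(f)=\dim(\varphi(U))$.
\end{theorem}

The substantial case is b), where the polarization and the irregularity
of $F$ are arbitrary. Our argument is a count. Fix one fibre $F$, and
for each fibre birational to $F$ carry its polarization over to $F$.
We show that the Chern class of the resulting sheaf determines the
polarized fibre. Since $H^2(F,\Z)$ is countable, a birational class
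cannot fill a curve in $M_h$.

The proof in \cite{VZ} passes to a semistable family over a complete
curve. It combines Fujita's theorem with multiplier ideals on fibre
products to get a positivity theorem for direct images, and it concludes
with Koll\'ar's ampleness criterion. Two other approaches lead to related
statements. Kawamata (\cite{Ka85}, 7.1 and 7.2; see also \cite{AT},
Section 6) measures the variation of a family of good minimal models by
the Kodaira--Spencer map, and Taji (\cite{Taj}, 1.4) obtains the equality
in \ref{main} for such families with a suitably chosen polarization.
Serebrennikov \cite{Se1} uses the algebraicity of period maps to show that
a birational class of manifolds with trivial canonical sheaf has only
finitely many points in $M_h$. This is stronger than the countability
shown here, and more than \ref{main} requires.

The proof below uses no degenerations, positivity of direct images,
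Kodaira--Spencer maps or period maps, and nothing from the minimal model
program. Apart from general facts on schemes of finite type, including the
existence of Hilbert and Picard schemes, it relies on Zariski's Main
Theorem and on the classical Hodge theory of a single manifold, up to the
hard Lefschetz theorem.

The ingredients are known, and the contribution of this note is that they
suffice. Lemma \ref{small} is an easy case of the fact that minimal models
are isomorphic in codimension one (\cite{Kol}, Section 4). Recovering a
model from the transform of an ample sheaf is an idea going back to
Matsusaka and Mumford \cite{MM}; for minimal models see \cite{Ka97},
Section 1. The countability of the set of minimal models is a familiar
consequence. The closest argument we know is in \cite{Se2}, Section 2,
where unpolarized models in a family are counted by N\'eron--Severi
classes, by means of terminalizations and flops, and where this count is
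played against the uncountability of the ground field. To count points of
$M_h$ one must also control the motion of the polarization along
$\Pic^0(F)$. This is done in Lemma \ref{transitive}, a form of the
classical results of Calabi, Lichnerowicz and Matsushima on vector fields
on manifolds with $c_1=0$ (see \cite{Mat}, and \cite{Ka85}, Section 8).
Both lemmas are proved in full.

Section \ref{sectred} reduces Theorem \ref{main} to a statement in which no
family occurs. After comparing birational models in Section \ref{sectbir},
we verify this statement in Section \ref{sectcan} for case a), and in
Section \ref{sectzero} for case b). The same argument yields the variant
for all semiample canonical sheaves, which is stated without proof in
\cite{VZ} and attributed there to Kawamata (see \ref{numerical}).

Varieties and manifolds are irreducible, points are closed unless we say
otherwise, and finite sets count as countable.

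\section{Reduction to one birational class}\label{sectred}
One of the two inequalities is formal, and it needs neither a) nor b).

\begin{lemma}\label{easy}
$\Var(f)\leq\dim(\varphi(U))$.
\end{lemma}
\begin{proof}
Choose a subvariety $S\subset U$ of dimension $\dim(\varphi(U))$ with
$\varphi(S)$ dense in $\varphi(U)$. Let $I\to U\times S$ be the scheme of
isomorphisms $V_u\to V_s$ whose graph has Hilbert polynomial $h(2\nu)$
with respect to $\sL_u\boxtimes\sL_s$. It is open in a relative Hilbert
scheme with fixed polynomial, hence of finite type (\cite{Gro}, 4.c).

Isomorphisms of polarized manifolds satisfy the condition on the graph.
So by (\ref{points}) the image of $I\to U$ is dense, and $\Spec(k)\to U$
lifts to $I$. Let $\xi\in S$ be the image of such a lifting, a possibly
non-closed point, and let $K\subset k$ be its residue field. The lifting is
an isomorphism $V_k\simeq V_\xi\times_Kk$, and the transcendence degree
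of $K$ is at most $\dim(S)$.
\end{proof}

The other inequality comes from the next proposition, to be shown in
Sections \ref{sectcan} and \ref{sectzero}.

\begin{proposition}\label{count}
Let $(F_i,\sL_i)$, $i\in J$, be polarized manifolds, with the $F_i$
birational to each other. Assume that either
\begin{enumerate}
\item[a.] $\sL_i\simeq\omega_{F_i}^\rho$ for all $i$, or
\item[b.] $\omega_{F_i}^\delta\simeq\sO_{F_i}$ for all $i$.
\end{enumerate}
Then the $(F_i,\sL_i)$ fall into countably many isomorphism classes.
\end{proposition}

\begin{proof}[Proof of \ref{main}, assuming \ref{count}]
Take $K$ and $F'$ as in \ref{variation}, with $K$ of transcendence degree
$\Var(f)$. Write $K=\C(T)$ and $F'$ as the generic fibre of a morphism of
varieties $Z\to T$. Since $F'$ is geometrically integral, after shrinking
$T$ all fibres $Z_t$ are varieties.

The birational map in \ref{variation} is an isomorphism between dense open
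subschemes, and it is defined over a finitely generated $\C$-subalgebra of
$k$. Hence there are a variety $U'$, dominant morphisms $\tau:U'\to U$ and
$\pi:U'\to T$, and open embeddings
$$
V\times_UU'\supset W\subset Z\times_TU'
$$
over $U'$, with $W\to U'$ dominant. Shrinking $U'$ we make $W\to U'$
surjective. Then $V_{\tau(u)}$ is birational to $Z_{\pi(u)}$ for every
$u\in U'$.

Let $\Gamma\subset T\times M_h$ be the image of $(\pi,\varphi\circ\tau)$.
It is constructible, and by \ref{count} and (\ref{points}) its fibres over
$T$ are countable. A countable constructible set over $\C$ is finite, so
$\dim(\Gamma)\leq\dim(T)$. The projection of $\Gamma$ to $M_h$ is dense in
$\varphi(U)$, and therefore
$$
\dim(\varphi(U))\leq\dim(\Gamma)\leq\dim(T)=\Var(f).
$$
Together with \ref{easy} this is the equality asked for.
\end{proof}

\section{Birational maps between minimal models}\label{sectbir}
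Throughout this section $g:F\dashrightarrow G$ is a birational map between
projective manifolds with $\omega_F$ and $\omega_G$ semiample. Let
$F_0\subset F$ and $G_0\subset G$ be the domains of definition of $g$ and
of $g^{-1}$. Their complements have codimension at least two. So invertible
sheaves, and their sections, extend uniquely from $F_0$ to $F$ and from
$G_0$ to $G$.

\begin{lemma}\label{small}
The map $g$ restricts to an isomorphism $F_0\to G_0$.
\end{lemma}
\begin{proof}
Pulling back forms by $g$ and by $g^{-1}$, and extending them, one gets
mutually inverse maps between $H^0(G,\omega_G^m)$ and $H^0(F,\omega_F^m)$.
Given $x\in F_0$, choose $m>0$ and a section of $\omega_F^m$ which does not
vanish at $x$. Being a pullback, this section is divisible near $x$ by the
Jacobian determinant of $g$. Thus $g:F_0\to G$ is \'etale and birational,
hence an open embedding by Zariski's Main Theorem. It follows that
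$g(F_0)\subset G_0$, and by symmetry $g^{-1}$ maps $G_0$ to $F_0$.
\end{proof}

We obtain an isomorphism
$$
g^*:\Pic(G)=\Pic(G_0)\longrightarrow\Pic(F_0)=\Pic(F)
$$
with $g^*\omega_G=\omega_F$. On divisors it is the strict transform, so it
is compatible with the composition of birational maps. Chern classes will
be taken in integral cohomology.

\begin{corollary}\label{transform}
Let $\sN$ and $\sN'$ be invertible sheaves on $G$.
\begin{enumerate}
\item[i.] If $c_1(\sN)=c_1(\sN')$, then $c_1(g^*\sN)=c_1(g^*\sN')$.
\item[ii.] If $\sN$ and $g^*\sN$ are both ample, then
$(F,g^*\sN)\simeq(G,\sN)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In i) the two classes agree on $F_0$. The restriction map
$H^2(F,\Z)\to H^2(F_0,\Z)$ is injective, because $F\setminus F_0$ has real
codimension at least four.

In ii) the graded rings $\bigoplus_{\nu\geq0}H^0(F,g^*\sN^\nu)$ and
$\bigoplus_{\nu\geq0}H^0(G,\sN^\nu)$ can be computed on $F_0\simeq G_0$.
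So they are the same ring $R$, and both polarized manifolds are isomorphic
to $(\Proj(R),\sO(1))$.
\end{proof}

\section{Canonically polarized manifolds}\label{sectcan}
Here one only needs the uniqueness of the canonical model, as already
noted in \cite{VZ}.

\begin{proof}[Proof of \ref{count} in case a)]
A birational map $g:F_i\dashrightarrow F_j$ satisfies
$g^*\omega_{F_j}^\rho=\omega_{F_i}^\rho$. By \ref{transform}, ii), all the
$(F_i,\sL_i)$ are isomorphic.
\end{proof}

\section{Manifolds of Kodaira dimension zero}\label{sectzero}
If the canonical sheaf is torsion, an ample sheaf is determined by its
Chern class, up to automorphisms of the manifold.

\begin{lemma}\label{transitive}
Let $(F,\sL)$ be a polarized manifold with $\omega_F^\delta\simeq\sO_F$.
Every invertible sheaf $\sN$ with $c_1(\sN)=c_1(\sL)$ is isomorphic to
$\sigma^*\sL$ for some $\sigma\in\Aut(F)$.
\end{lemma}
\begin{proof}
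The sheaves $\sN$ in question form a coset $P$ of
$\Pic^0(F)=H^1(F,\sO_F)/H^1(F,\Z)$. The connected complex Lie group
$\Aut^0(F)$, whose Lie algebra is $H^0(F,T_F)$, acts on $P$ by pullback.
As $P$ is connected, it is enough to show that all orbits are open.

Let $\sN\in P$ be given by a cocycle $(\ell_{\alpha\beta})$. The class
$$
c=[d\ell_{\alpha\beta}/\ell_{\alpha\beta}]\in H^1(F,\Omega^1_F)
\subset H^2(F,\C)
$$
is a non-zero multiple of $c_1(\sN)=c_1(\sL)$. For a vector field $v$ the
infinitesimal automorphism $1+\epsilon v$, with $\epsilon^2=0$, takes
$\ell_{\alpha\beta}$ to
$\ell_{\alpha\beta}\cdot(1+\epsilon\, v(\ell_{\alpha\beta})/\ell_{\alpha\beta})$.
So the differential of $\sigma\mapsto\sigma^*\sN$ at the identity is the
contraction with $c$, a map from $H^0(F,T_F)$ to $H^1(F,\sO_F)$. For
$n=\dim(F)$ the identification $T_F=\Omega_F^{n-1}\otimes\omega_F^{-1}$
turns it into the cup product
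\begin{equation}\label{cup}
c\,\cup:H^0(F,\Omega_F^{n-1}\otimes\omega_F^{-1})\longrightarrow
H^1(F,\Omega_F^{n}\otimes\omega_F^{-1}),
\end{equation}
and we have to see that this map is surjective.

By the hard Lefschetz theorem (\cite{Voi}, Chapter 6), on an
$n$-dimensional projective manifold $X$ the cup product with an ample class
is an isomorphism $H^0(X,\Omega_X^{n-1})\to H^1(X,\Omega_X^n)$. Apply this
to the components of the \'etale cyclic covering
$$
p:X=\Spec_F\Big(\bigoplus_{\mu=0}^{\delta-1}\omega_F^{-\mu}\Big)
\longrightarrow F
$$
defined by $\omega_F^\delta\simeq\sO_F$, and to the ample sheaf $p^*\sL$.
Since $\Omega_X^q=p^*\Omega_F^q$, one finds that
$$
c\,\cup:H^0(F,\Omega_F^{n-1}\otimes p_*\sO_X)\longrightarrow
H^1(F,\Omega_F^{n}\otimes p_*\sO_X)
$$
is bijective. The sheaf $\omega_F^{-1}$ is a direct summand of $p_*\sO_X$,
hence (\ref{cup}) is bijective as well.
\end{proof}

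\begin{proof}[Proof of \ref{count} in case b)]
Let $F$ be one of the $F_i$. For each $i$ choose a birational map
$g_i:F\dashrightarrow F_i$, and put
$$
\gamma_i=c_1(g_i^*\sL_i)\in H^2(F,\Z).
$$
This group is countable, so it suffices to show that $\gamma_i=\gamma_j$
implies $(F_i,\sL_i)\simeq(F_j,\sL_j)$.

Write $g=g_j\circ g_i^{-1}:F_i\dashrightarrow F_j$. By \ref{transform}, i),
applied to $g_i^{-1}$, one has $c_1(g^*\sL_j)=c_1(\sL_i)$. Lemma
\ref{transitive} gives an automorphism $\sigma$ of $F_i$ with
$g^*\sL_j\simeq\sigma^*\sL_i$. In particular $g^*\sL_j$ is ample, and by
\ref{transform}, ii),
\[
(F_i,\sL_i)\simeq(F_i,g^*\sL_j)\simeq(F_j,\sL_j).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Lemma \ref{transitive} is itself a special case of Theorem \ref{main},
namely the one of the constant family $F\times P\to P$, polarized by a
Poincar\'e sheaf. It is also the only place where the proof of b) needs
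more than the semiampleness of $\omega_F$. For a curve $F$ of genus at
least two the same family has variation zero, whereas $\varphi$ has finite
fibres.
\end{remark}

The example disappears if numerically equivalent polarizations are
identified. Let $P_h$ be the corresponding moduli scheme from \cite{Vie}.
Two polarized manifolds $(F,\sL)$ and $(G,\sN)$ define the same point of
$P_h$ if and only if $\sigma^*\sN$ is numerically equivalent to $\sL$ for
some isomorphism $\sigma:F\to G$.

\begin{addendum}[Kawamata, see \cite{VZ}, Section 1]\label{numerical}
For a family $f:V\to U$ of polarized manifolds with semiample canonical
sheaves, the induced morphism $\psi:U\to P_h$ satisfies
$\Var(f)=\dim(\psi(U))$.
\end{addendum}
\begin{proof}
In the last proof $\gamma_i=\gamma_j$ still implies
$c_1(g^*\sL_j)=c_1(\sL_i)$. Ampleness is a numerical property, so
$g^*\sL_j$ is ample, and $(F_j,\sL_j)\simeq(F_i,g^*\sL_j)$ by
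\ref{transform}, ii). The latter defines the same point of $P_h$ as
$(F_i,\sL_i)$. Thus a birational class has countably many points in $P_h$.
Now Section \ref{sectred} applies with $\psi$ in place of $\varphi$. Indeed,
by Riemann--Roch the graph of an isomorphism respecting the numerical
classes of the polarizations again has Hilbert polynomial $h(2\nu)$.
\end{proof}

\end{document}
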